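\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.12in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\card}[1]{\lvert #1\rvert}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\snd}{\operatorname{snd}}
\newcommand{\lcmop}{\operatorname{lcm}}

\title[Forbidden subset sums without Roth or Freiman]{Forbidden subset sums in a linear range:\\ a short proof without the theorems of Roth and Freiman}
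\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11B13; Secondary 11B30, 11P70}
\keywords{Subset sums, Erd\H{o}s problems, least non-divisor, Dyson transform, Scherk's theorem}

\begin{document}

\begin{abstract}
Let $q\ge2$ and let $n$ be divisible by $1,2,\dots,q-1$. We show that if $\max\{1,2q-4\}\,E\le n$, then a subset of $\{1,\dots,E\}$ with no subset sum equal to $n$ has at most $E/q+O_q(n^{5/6})$ elements. This contains the inverse theorem that Matijasevick recently used to answer the irregularity question of Erd\H{o}s and Graham (Erd\H{o}s Problem \#361). His proof relies on Roth's theorem and on Freiman's $(3k-4)$-theorem. The proof given here takes about two pages and uses no outside result. It also replaces the condition $2^{q-2}E\le n$ by one that is linear in $q$, and the error $o(n)$ by a power saving.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

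\subsection{The problem}
We use $[a,b]$ for the set of integers $x$ with $a\le x\le b$. Given a finite set $A$ of positive integers, $\Sigma(A)$ is the set of sums of its nonempty subsets, and $A$ \emph{avoids} $n$ when $n\notin\Sigma(A)$. Let $f_c(n)$ be the maximum size of a subset of $[1,\floor{cn}]$ that avoids $n$. Erd\H{o}s and Graham~\cite{EG80} asked how large $f_c(n)$ is and whether it varies irregularly with $n$; see also~\cite{Bl}.

Write $\snd(n)$ for the smallest positive integer that is not a divisor of $n$. The multiples of $\snd(n)$ avoid $n$, so a set of density $1/\snd(n)$ is always available. Matijasevick~\cite{Ma26} proved a matching upper bound for sets whose elements are small enough compared with $n$, and deduced that $f_c(n)/n$ diverges for every $0<c<1$. The aim of this paper is a simpler proof of his inverse theorem and of the resulting asymptotics.

\subsection{Results}
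For an integer $q\ge2$ put
\[
 \kappa_q=\max\{1,\ 2q-4\}.
\]
Then $\kappa_q\le2^{q-2}$, with equality exactly for $q=2,3,4$.

\begin{theorem}[Inverse theorem]\label{thm:inverse}
For every integer $q\ge2$ there is a constant $C_q$ such that the following holds. Let $n\ge1$ and $E\ge0$ be integers with $\snd(n)\ge q$ and $\kappa_qE\le n$. If $A\subseteq[1,E]$ avoids $n$, then
\[
 \card A\le\frac Eq+C_q\,n^{5/6}.
\]
\end{theorem}

A bound on the number of summands follows at once.

\begin{corollary}[Bounded representations]\label{cor:bounded}
Let $s\ge1$ be an integer, $q=\snd(s)$ and $\eps>0$. Let $T$ and $E$ be positive integers with $T>(2C_q/\eps)^6s^5$ and $\kappa_qE\le sT$. If $A\subseteq[1,E]$ and $\card A\ge E/q+\eps T$, then $A$ has a subset with sum $sT$ and at most $2s/\eps$ elements.
\end{corollary}

This contains \cite[Theorem~1.2]{Ma26}, which assumes $2^{q-2}E\le sT$ and allows $2^{q-2}(\ceil{2s/\eps}+1)$ summands. To state the consequence for $f_c(n)$, define
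\[
 \varphi_q(c)=\begin{cases} c/q, & 0<c\le 1/2,\\ c-\tfrac12+\tfrac{1-c}q, & 1/2<c<1.\end{cases}
\]

\begin{theorem}[Asymptotics]\label{thm:main}
Let $0<c\le1$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $f_c(n)\le cn/2+O(n^{5/6})$ for all $n$, and $f_c(n)\ge cn/2-1$ for odd $n$. Thus $c/2$ is the $\limsup$ of $f_c(n)/n$, and is its limit along the odd integers.
\item Suppose that $c<1$ and that $q$ is a prime power with $\kappa_q\min\{c,1-c\}\le1$. Then
\begin{align*}
 f_c(n)&\le\varphi_q(c)\,n+O_q(n^{5/6}) &&\text{if }\snd(n)\ge q,\\
 f_c(n)&\ge\varphi_q(c)\,n-q &&\text{if }\snd(n)=q.
\end{align*}
Thus $\varphi_q(c)$ is the $\limsup$ of $f_c(n)/n$ along $\snd(n)\ge q$, and is its limit along $\snd(n)=q$.
\end{enumerate}
\end{theorem}

This is \cite[Theorem~1.4]{Ma26} with $\kappa_q$ in place of $2^{q-2}$ and $O_q(n^{5/6})$ in place of $o(n)$. Since $\varphi_q(c)$ decreases strictly with $q$, every prime power $q\le2+1/(2\min\{c,1-c\})$ gives a different limit point of $f_c(n)/n$. The values $q=2$ and $q=3$ always qualify, which is the irregularity.

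\subsection{Relation to previous work}
For targets $n$ much larger than $E$, the extremal problem was studied by Alon~\cite{Al87}, Alon and Freiman~\cite{AF88}, Tran, Vu and Wood~\cite{TVW09}, and Conlon, Fox and Pham~\cite{CFP}, among others. In the linear range, Alon~\cite[Corollary~2.6]{Al87} treated $n=2E$, and the general result is due to Matijasevick~\cite{Ma26}. Both proofs first represent $n$ with repeated summands and then use Roth's theorem to remove the repetitions. In~\cite{Ma26} the representation is obtained by iterating Freiman's $(3k-4)$-theorem until a sumset has density above $1/2$, and then showing that its multiples contain long intervals.

We work with sums of distinct elements from the start. They form a set $S$ that is almost closed under adding elements of $A$, so a sumset inequality that tolerates a few exceptional pairs makes Roth's theorem unnecessary. The inequality we need (Lemma~\ref{lem:scherk}) is such a version of Scherk's theorem~\cite{Sc55}, which says that $\card{X+Z}\ge\card X+\card Z-1$ if $0\in X\cap Z$ and $0$ has only the trivial representation in $X+Z$. This theorem has no exceptional case coming from subgroups, and so no structure theorem is needed either. The main observation is that two nearby elements $L$ and $L+g$ of $A$ produce a chain of points, at least $L$ apart, at each of which Scherk's hypothesis essentially holds modulo $L$. At every such point $S$ gains about $\card{A\cap[1,L]}$ new residue classes, and only $L$ classes exist.

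Several ingredients are borrowed. The proof of Lemma~\ref{lem:scherk} uses Dyson's transform~\cite{Dy45}, the standard tool for Scherk's theorem. That this transform also controls numbers of representations is the basis of Pollard's theorem~\cite{Po74} and of its extension by Green and Ruzsa~\cite[Section~6]{GR05}; for other sumset inequalities with exceptional pairs see~\cite{SX}. The use of $\card{(S+a)\setminus S}$ in subset sum problems goes back to Erd\H{o}s and Heilbronn~\cite{EH64}. Counting residue classes modulo a large element of $A$ is the method of Erd\H{o}s and Graham~\cite{EG72}, Dixmier~\cite{Di90} and Lev~\cite{Le96} for the Frobenius problem, where repetitions are allowed and the growth comes from Kneser's theorem. Estimates of this kind offer another route to a range linear in $q$, as anticipated in~\cite[Remark~3.2]{Ma26}, but that route keeps Roth's theorem. Scherk's theorem already appears in Alon's argument, and Chen, Hu, Mao and Zhang~\cite{CHMZ} apply it with the two largest generators of a numerical semigroup to represent one particular integer. Finally, the deduction of Theorem~\ref{thm:main} from Theorem~\ref{thm:inverse} follows~\cite[Section~5]{Ma26}, where some of the constructions are credited to the discussion at~\cite{Bl}. We include it so that the proof is complete.

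\subsection{Organization}
Section~\ref{sec:prelim} contains two counting lemmas. Theorem~\ref{thm:inverse} and Corollary~\ref{cor:bounded} are proved in Section~\ref{sec:inverse}, which also shows that the range is within a factor $2$ of optimal for prime $q$. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:asymp}, and Section~\ref{sec:open} states two questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
For subsets $X,Z,Y$ of an abelian group, let
\[
 e(X,Z;Y)=\#\{(x,z)\in X\times Z:\ x+z\notin Y\}=\sum_{z\in Z}\card{(X+z)\setminus Y}.
\]

\subsection{Two counting lemmas}

\begin{lemma}[Two-step paths]\label{lem:paths}
Let $S$ and $Z$ be subsets of an abelian group, with $Z$ finite. For every element $y$ of the group,
\[
 \card{(y-Z)\cap S}\cdot\card{(y+Z)\setminus S}\le2\,e(S,Z;S).
\]
\end{lemma}

\begin{proof}
The left side counts the pairs $(z,z')\in Z^2$ with $y-z\in S$ and $y+z'\notin S$. Put $m=y-z+z'$. If $m\notin S$, then $(y-z,z')$ is counted by $e(S,Z;S)$. If $m\in S$, then $(m,z)$ is counted by it. In each of the two cases the counted pair determines $(z,z')$.
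\end{proof}

\begin{lemma}[Scherk's inequality with exceptions]\label{lem:scherk}
Let $Y$ be a subset of a finite abelian group $G$, and let $X,Z\subseteq Y$ satisfy $0\notin X+Z$ and $e(X,Z;Y)\le M$. Then, for $0<\eta\le1$,
\[
 \card Y\ge\card X+(1-\eta)\card Z-\sqrt{2M/\eta}.
\]
\end{lemma}

\begin{proof}
Fix $Y$, $M$ and $\eta$. We may assume that $(X,Z)$ maximizes $\card X+(1-\eta)\card Z$ among the pairs satisfying the hypotheses. As $\card X\le\card Y$, it then suffices to show that $\card Z^2\le2M/\eta$.

For $t\in G$ put
\[
 X'=X\cup\bigl((Z+t)\cap Y\bigr),\qquad Z'=Z\cap(X-t).
\]
Map $(x,z)\in X'\times Z'$ to itself if $x\in X$, and to $(z+t,\,x-t)$ otherwise. The image lies in $X\times Z$ and has the same sum. The map is injective, because the second coordinate of the image belongs to $Z'$ in the first case and not in the second. Hence $(X',Z')$ also satisfies the hypotheses. Now
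\[
 \card Z-\card{Z'}=\card{(Z+t)\setminus X},\qquad
 \card{X'}-\card X=\card{(Z+t)\setminus X}-\card{(Z+t)\setminus Y},
\]
so maximality gives
\[
 \eta\,\card{(Z+t)\setminus X}\le\card{(Z+t)\setminus Y}\qquad(t\in G).
\]
Taking $t=0$ shows that $Z\subseteq X$. Summing over $t\in X$ shows that $e(X,Z;X)\le M/\eta$.

The set $X$ contains $Z$ and is disjoint from $-Z$. Lemma~\ref{lem:paths}, applied to $X$ and $-Z$ with $y=0$, therefore gives $\card Z^2\le2\,e(X,-Z;X)$. Since $X$ is finite, $\card{(X-z)\setminus X}=\card{(X+z)\setminus X}$ for every $z$. Thus $e(X,-Z;X)=e(X,Z;X)\le M/\eta$, as required.
\end{proof}

\section{The inverse theorem}\label{sec:inverse}

\begin{proof}[Proof of Theorem~\ref{thm:inverse}]
Put $\tau=n^{5/6}$. Implied constants depend only on $q$.

\smallskip
\emph{Step 1 (an almost closed set).} Let
\[
 S=\bigl(\{0\}\cup\Sigma(A)\cup\{x\in\Z:x>n\}\bigr)\setminus(n-A).
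\]
Then $0\in S$, because $n\notin A$. We claim that
\begin{equation}\label{eq:closed}
 \card{(x+A)\setminus S}\le2\sqrt{2n}+1\qquad(x\in S).
\end{equation}
For $x>n$ the left side is $0$. Otherwise $x$ is the sum of a possibly empty set $R\subseteq A$, and $\card R\le\sqrt{2n}$ since $x\le n$. Suppose that $a\in A\setminus R$ and $x+a\notin S$. As $x+a\in\Sigma(A)$, we have $x+a=n-a'$ for some $a'\in A$, and as $A$ avoids $n$, we must have $a'\in R\cup\{a\}$. So $a\in n-x-R$ or $a=(n-x)/2$. Together with the elements of $R$, this leaves at most $2\card R+1$ values of $a$, which proves~\eqref{eq:closed}. Summing over $x\in S\cap[0,n]$, we get
\[
 M:=e(S,A;S)=O(n^{3/2}).
\]

\emph{Step 2 (the modulus).} Let
\[
 D=\{a\in A:\ \card{(S+a)\setminus S}\le\tau\},
\]
so that $\card{A\setminus D}\le M/\tau=O(\tau)$. If any two elements of $D$ differ by at least $q$, then $\card D\le E/q+1$ and we are done. Otherwise let $L$ be the largest element of $D$ such that $L+g\in D$ for some $g\in[1,q-1]$, and fix this $g$. At most $(E-L)/q+1$ elements of $D$ exceed $L$. Writing $B=D\cap[1,L-1]$, we see that it is enough to prove
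\begin{equation}\label{eq:goal}
 q\card B\le L+O(\tau).
\end{equation}

Let $h$ be the least multiple of $g$ with $h\ge q-1$. If $g=q-1$ then $h=q-1$, and otherwise $h\le q-2+g\le2q-4$. In both cases $h\le\kappa_q$, so $hL\le n$. Also $g\mid n$, because $g<\snd(n)$. Hence
\begin{equation}\label{eq:target}
 n\in\{hL,\ hL+g,\ hL+2g,\dots\}.
\end{equation}

\emph{Step 3 (a chain of boundary points).} For $y\in\Z$ put
\[
 \alpha(y)=\card{(y-B)\cap S},\qquad \beta(y)=\card{(y+B)\setminus S}.
\]
We look for places where both are small. We have $\alpha(n)=0$ by the definition of $S$, and $\beta(0)=O(\tau)$ by~\eqref{eq:closed}. The fact that $L\in D$ and Lemma~\ref{lem:paths} give
\begin{equation}\label{eq:ab}
 \alpha(y-L)\le\alpha(y)+\tau,\qquad \beta(y+L)\le\beta(y)+\tau,\qquad \alpha(y)\beta(y)\le2M .
\end{equation}
For $k=h,h-1,\dots,0$ let $y_k$ be the least $y\in\{kL,\ kL+g,\ kL+2g,\dots\}$ with $\alpha(y)\le(h-k)\tau$. By~\eqref{eq:target}, $n$ is a candidate for $y_h$. By~\eqref{eq:ab}, $y_{k+1}-L$ is a candidate for $y_k$. So these points exist, and
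\begin{equation}\label{eq:chain}
 y_h\le n,\qquad y_k+L\le y_{k+1}\quad(0\le k<h).
\end{equation}
Let $k<h$. If $y_k=kL$, then $\beta(y_k)\le\beta(0)+k\tau=O(\tau)$. If not, then $\alpha(y_k-g)>\tau$ by minimality, and so $\beta(y_k-g)\le2M/\tau=O(\tau)$. In either case there is $j_k\in\{0,g\}$ with
\begin{equation}\label{eq:boundary}
 \alpha(y_k)=O(\tau),\qquad \beta(y_k-j_k)=O(\tau),\qquad L+j_k\in D.
\end{equation}

\emph{Step 4 (growth at a boundary point).} Let $w(y)$ be the number of residue classes modulo $L$ that meet $\{x\in S:x<y\}$. This is a nondecreasing function of $y$. If $x$ is the largest element of that set in its class, then either $x\ge y-L$ or $x+L\notin S$. As $L\in D$, it follows that
\begin{equation}\label{eq:window}
 \card{S\cap[y-L,y-1]}\ge w(y)-\tau\qquad(y\in\Z).
\end{equation}
Fix $k<h$, write $y=y_k$ and $j=j_k$, and put
\begin{align*}
 U&=\{u\in S\cap[y-L,\,y-j-1]:\ u+L+j\in S\},\\
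 B'&=\{b\in B:\ y-b\notin S,\ \ y-j+b\in S\},\\
 V&=\{v\in S:\ v<y+L\}.
\end{align*}
Let $X$, $Z$ and $Y$ be the images in $\Z/L\Z$ of $U+j-y$, $B'-j$ and $V-y$, respectively. Reduction is injective on the first two sets, so~\eqref{eq:boundary} and~\eqref{eq:window} give
\[
 \card X\ge w(y)-O(\tau),\qquad \card Z\ge\card B-O(\tau),\qquad \card Y=w(y+L).
\]
We check the hypotheses of Lemma~\ref{lem:scherk}. Let $u\in U$ and $b\in B'$. Both $u+L+j$ and $y-j+b$ lie in $V$, so $X,Z\subseteq Y$. The elements of $X$ and $Z$ that correspond to $u$ and $b$ add up to the residue of $u+b-y$. This integer lies strictly between $-L$ and $L$, and it is nonzero because $u\in S$ and $y-b\notin S$. Hence $0\notin X+Z$. Its residue lies in $Y$ whenever $u+b\in S$, so $e(X,Z;Y)\le M$.

Apply the lemma with $\eta=n^{-1/6}$. Since $\eta\card Z\le\tau$ and $\sqrt{2M/\eta}=O(\tau)$, we obtain
\begin{equation}\label{eq:growth}
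 w(y_k+L)\ge w(y_k)+\card B-O(\tau)\qquad(0\le k<h).
\end{equation}

\emph{Step 5 (conclusion).} By~\eqref{eq:chain} and~\eqref{eq:growth}, $w(n)\ge h\card B-O(\tau)$. On the other hand, $n-B$ is a subset of $[n-L,n-1]$ disjoint from $S$, so $w(n)\le L-\card B+\tau$ by~\eqref{eq:window}. Therefore $(h+1)\card B\le L+O(\tau)$, and~\eqref{eq:goal} follows because $h+1\ge q$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bounded}]
Delete from $A$ all elements not exceeding $\eps T/2$. At least $E/q+\eps T/2$ elements remain, and this is more than $E/q+C_q(sT)^{5/6}$ by the assumption on $T$. Since $\snd(sT)\ge q$, Theorem~\ref{thm:inverse} provides a subset of the remaining elements with sum $sT$. Each of its elements exceeds $\eps T/2$, so it has at most $2s/\eps$ of them.
\end{proof}

We end the section with an example that limits any further widening of the range. As in~\cite[Proposition~3.1]{Ma26}, let $\theta_q$ be the infimum of the $\theta>0$ for which the inverse theorem of that paper holds under the condition $\theta E\le sT$.

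\begin{proposition}[Sharpness]\label{prop:sharp}
We have $\theta_q\le\kappa_q$ for every prime power $q$, and $\theta_q\ge q-1$ for every prime $q$.
\end{proposition}

\begin{proof}
The upper bound is Corollary~\ref{cor:bounded}. Let $q=\snd(s)$ be prime and $0<\theta<q-1$. Take $T$ large with $q\nmid T$, and put $n=sT$ and $E=\floor{n/\theta}$; then $q\nmid n$. Let $A$ consist of the multiples of $q$ in $[1,E]$ and the integers $x\equiv-n\pmod q$ with $n/(q-1)<x\le E$. If a subset with sum $n$ has $k$ elements of the second kind, then $-kn\equiv n\pmod q$. This forces $k\ge q-1$, and then the sum exceeds $n$. So $A$ avoids $n$. But $\card A\ge E/q+(E-n/(q-1))/q-2$, which exceeds $E/q$ by a fixed positive multiple of $T$.
\end{proof}

This answers the two questions in~\cite[Problem~9.2]{Ma26}. The bound $\theta_q=O(q)$ is true, and the formula $\theta_q=\max\{2,\,q-2+1/q\}$ is false for every prime $q\ge5$.

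\section{Asymptotics for \texorpdfstring{$0<c\le1$}{0<c<=1}}\label{sec:asymp}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Upper bounds.} Theorem~\ref{thm:inverse} with $E=\floor{cn}$ gives the upper bound in (i), on taking $q=2$, and the upper bound in (ii) when $c\le1/2$. Now let $1/2<c<1$, and let $A\subseteq[1,\floor{cn}]$ avoid $n$. The set $I$ of integers $x$ with $(1-c)n\le x\le cn$ is symmetric under $x\mapsto n-x$, and $A$ cannot contain both $x$ and $n-x$ unless they are equal. Hence
\[
 \card{A\cap I}\le\tfrac12(\card I+1)\le\bigl(c-\tfrac12\bigr)n+1 .
\]
The rest of $A$ lies in $[1,\floor{(1-c)n}]$, so by Theorem~\ref{thm:inverse} it has at most $(1-c)n/q+C_qn^{5/6}$ elements. Adding the two estimates gives the upper bound in (ii).

\smallskip
\emph{Constructions.} Let $\snd(n)=q$. The multiples of $q$ up to $cn$ avoid $n$, and there are at least $cn/q-1$ of them. This gives the lower bound in (i), and in (ii) when $c\le1/2$. If $1/2<c<1$, add the integers $x$ with $n/2<x\le cn$ that are congruent to neither $0$ nor $n$ modulo $q$. A subset with sum $n$ contains at most one added element, so its sum is congruent to $0$ or to that element, and hence not to $n$. The enlarged set therefore avoids $n$. Its size is at least
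\[
 \frac{cn}q-1+(q-2)\Bigl(\frac{(c-\frac12)n}{q}-1\Bigr)=\varphi_q(c)\,n-(q-1).
\]

\emph{Limits.} If $q$ is a power of the prime $p$, then $\snd(n)=q$ for every $n=m\cdot\lcmop(1,\dots,q-1)$ with $p\nmid m$. So this class is infinite, and the assertions about limits follow from the two bounds.
\end{proof}

\section{Open problems}\label{sec:open}

The proof of Theorem~\ref{thm:inverse} works under the condition $hE\le n$, and $h$ exceeds $q-1$ only when the gap $g$ does not divide $q-1$.

\begin{problem}
Can the argument of Section~\ref{sec:inverse} be adapted, without losing its simplicity, to the range $(q-1)E\le n$? By Proposition~\ref{prop:sharp}, this range would be optimal for prime $q$.
\end{problem}

\begin{problem}
How far can the error term $n^{5/6}$ in Theorem~\ref{thm:inverse} be lowered when $n/E$ is bounded?
\end{problem}

\begin{thebibliography}{99}

\bibitem{Al87} N. Alon, \emph{Subset sums}, J. Number Theory \textbf{27} (1987), 196--205.

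\bibitem{AF88} N. Alon and G. Freiman, \emph{On sums of subsets of a set of integers}, Combinatorica \textbf{8} (1988), 297--306.

\bibitem{Bl} T. F. Bloom, \emph{Erd\H{o}s Problem \#361}, \url{https://www.erdosproblems.com/361}.

\bibitem{CHMZ} L. Chen, T. Hu, Y. Mao and G. Zhang, \emph{A sharp upper bound for the Frobenius number}, arXiv:2610.32219.

\bibitem{CFP} D. Conlon, J. Fox and H. T. Pham, \emph{Subset sums, completeness and colorings}, arXiv:2104.14766.

\bibitem{Di90} J. Dixmier, \emph{Proof of a conjecture by Erd\H{o}s and Graham concerning the problem of Frobenius}, J. Number Theory \textbf{34} (1990), 198--209.

\bibitem{Dy45} F. J. Dyson, \emph{A theorem on the densities of sets of integers}, J. London Math. Soc. \textbf{20} (1945), 8--14.

\bibitem{EG72} P. Erd\H{o}s and R. L. Graham, \emph{On a linear diophantine problem of Frobenius}, Acta Arith. \textbf{21} (1972), 399--408.

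\bibitem{EG80} P. Erd\H{o}s and R. L. Graham, \emph{Old and new problems and results in combinatorial number theory}, Monographies de L'Enseignement Math\'ematique 28, Geneva, 1980.

\bibitem{EH64} P. Erd\H{o}s and H. Heilbronn, \emph{On the addition of residue classes mod $p$}, Acta Arith. \textbf{9} (1964), 149--159.

\bibitem{GR05} B. Green and I. Z. Ruzsa, \emph{Sum-free sets in abelian groups}, Israel J. Math. \textbf{147} (2005), 157--188.

\bibitem{Le96} V. F. Lev, \emph{Structure theorem for multiple addition and the Frobenius problem}, J. Number Theory \textbf{58} (1996), 79--88.

\bibitem{Ma26} M. Matijasevick, \emph{Forbidden subset sums in a linear range: an inverse theorem and the Erd\H{o}s--Graham irregularity problem}, arXiv:2611.17205.

\bibitem{Po74} J. M. Pollard, \emph{A generalisation of the theorem of Cauchy and Davenport}, J. London Math. Soc. (2) \textbf{8} (1974), 460--462.

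\bibitem{Sc55} P. Scherk, \emph{Distinct elements in a set of sums} (solution to Problem 4466), Amer. Math. Monthly \textbf{62} (1955), 46--47.

\bibitem{SX} X. Shao and M. W. Xu, \emph{A robust version of Freiman's $3k-4$ theorem and applications}, arXiv:1711.11060.

\bibitem{TVW09} L. Tran, V. Vu and P. M. Wood, \emph{On a conjecture of Alon}, J. Number Theory \textbf{129} (2009), 2801--2807.

\end{thebibliography}

\end{document}
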